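\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathrm{II}}

\title{Flatness in annuli by filling the hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the improvement of flatness in annuli for minimal
hypersurfaces, due to Fern\'andez-Real, Florit-Simon and Serra. We span the outer
boundary by a minimal graph, and we bound the distance to this graph by one
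application of the maximum principle, with an explicit radial barrier.

The proof needs no blow-up, Liouville theorem or iteration. It gives all the
exponents $\alpha\in(0,1)$ under a single smallness condition, and also the endpoint
$\alpha=1$ in ambient dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

A minimal graph with small slope over a ball becomes flatter on smaller balls, by
Taylor's formula. Over an annulus $B_R\setminus \overline{B_1}$ this is no longer
true, since the influence of the hole grows as one approaches it; the end of a
catenoid is the basic example. Fern\'andez-Real, Florit-Simon and Serra \cite{FFS26}
proved that a minimal hypersurface which is flat at each scale of the annulus is
nevertheless much flatter at the scales $1\ll r\ll R$, with a power gain from each of
the two boundaries. From this they recovered the classical description of the ends of
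minimal hypersurfaces with finite index and Euclidean area growth.

Their proof selects the scale at which the desired estimate is worst, and compares the
best approximating planes at all other scales with the one at that scale. It then
reaches a contradiction through an improvement lemma, which rests on compactness,
Cordes--Nirenberg estimates, the removal of a singularity and a Liouville theorem. An
iterative variant for exterior domains is given in \cite[Section 3]{Flo26}. For other
approaches to minimal hypersurfaces in annuli, see the mesoscale flatness criterion of
\cite{MN24} and the decay-growth estimate of \cite{ESV24}.

The purpose of this note is to reduce the annular statement to Taylor's formula in a
ball. We cut the hypersurface $\Sigma\subset\R^n$ at a radius $\rho$, and we let $g$
solve the minimal graph equation in the \emph{whole} ball of radius $\rho$, with the
boundary values of $\Sigma$. If $\eta$ denotes the flatness, three observations then
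give the result:
\begin{itemize}
\item On $\Sigma$, the function $v=x_n-g(x')$ is harmonic up to a small drift, and it
vanishes on the outer boundary.
\item On the inner boundary, the \emph{gradient} of $v$ is at most $C\eta\log\rho$,
because the tangent plane turns by at most $C\eta$ per dyadic scale. Hence $|v|$ is
bounded by a corresponding multiple of (a perturbation of) the fundamental solution.
\item To estimate the flatness at scale $r$, there is no need to look beyond
$\rho=r^{n-1}$. Each $\log\rho$ then costs only a $\log r$, which is harmless.
\end{itemize}

Filling a hole by solving a Dirichlet problem is an old idea, familiar from removable
singularity theorems; see \cite{Fin53} for the minimal graph equation. The closest
precedent that we know is White's use of foliations by minimal discs \cite{Whi87}, in
particular in the Annulus Lemma of \cite[Section 3]{Whi18} and in the neck analysis of
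Buzano and Sharp \cite[Section 4]{BS18}. There it serves to show that a degenerating
sequence of annuli does not tilt in the limit. The computation for our barrier is the
one behind the monotonicity formula. What we add is the quantitative comparison, with
a Neumann condition at the hole, and the choice of $\rho$.

\section{Main results}

We write $x=(x',x_n)\in\R^{n-1}\times\R$. The open balls centered at the origin are
$B_r\subset\R^n$ and $B_r'\subset\R^{n-1}$, and we set
$A_r:=B_{2r}\setminus\overline{B_{r/2}}$. As in \cite{FFS26}, a \emph{minimal
hypersurface in} an open set $D$ is a smooth embedded hypersurface $\Sigma\subset D$
without boundary, relatively closed in $D$, with zero mean curvature. Its second
fundamental form is denoted by $\II$.

\begin{definition}[Annular heights, \cite{FFS26}]
If $A_r\subset D$, $e\in\Sph^{n-1}$ and $b\in\R$, let
\[
H_b(\Sigma,e,r):=\sup_{x\in\Sigma\cap A_r}|e\cdot x-b|,
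\]
with $\sup\emptyset=0$, and let
\[
H(\Sigma,r):=\inf_{e,\,b}H_b(\Sigma,e,r),\qquad
H_0(\Sigma,r):=\min_{e}H_0(\Sigma,e,r).
\]
\end{definition}

We prove the following:

\begin{theorem}\label{thm:main}
Given $n\ge3$ and $C_0>0$, there are positive constants $C$ and $\eta_0$, depending
only on $n$ and $C_0$, with the following property.

Let $R\ge4$ and $\eta\le\eta_0$. Let $\Sigma$ be a minimal hypersurface in
$B_R\setminus\overline{B_1}$ such that, for each $r\in[2,R/2]$,
\begin{equation}\label{eq:hyp}
\Sigma\cap A_r\ \text{is connected},\quad\
|\II|\le \frac{C_0}{r}\ \text{ on }\Sigma\cap A_r,\quad\
H_0(\Sigma,r)\le\eta r.
\end{equation}
Then, for each $r\in(2,R/2)$,
\begin{equation}\label{eq:main}
H(\Sigma,r)\le C\eta r\left[r^{2-n}\log^2r+r/R\right].
\end{equation}
In particular, for each $\alpha\in(0,1)$,
\begin{equation}\label{eq:alpha}
H(\Sigma,r)\le C(n,\alpha,C_0)\,\eta r\left[r^{3-n-\alpha}+(r/R)^\alpha\right].
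\end{equation}
\end{theorem}

Estimate \eqref{eq:alpha} is \cite[Theorem 2.2]{FFS26}, where $\eta_0$ depends on
$\alpha$ as well. It follows from \eqref{eq:main} because
$\log^2r\le C(\alpha)r^{1-\alpha}$ and $r/R\le(r/R)^\alpha$. For $n\ge4$ the
logarithms can be removed; see Corollary~\ref{cor:endpoint}.

\begin{remark}
The quantity $\eta\log R$ may be large, so $\Sigma$ is not known in advance to be a
graph over a fixed plane. This causes no difficulty, since we apply the maximum
principle on $\Sigma$ itself. We need $\Sigma$ to be a single graph only near the
radius $\rho$, and this is the only place where connectedness is used.
\end{remark}

\begin{remark}
The scheme of \cite{FFS26} is designed to carry over to free boundary and phase
transition problems. Our argument uses the structure of the minimal graph equation,
and we make no claim about those settings.
\end{remark}

\section{Flatness in annuli by comparison}

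Throughout this section $\Sigma$ satisfies the hypotheses of Theorem~\ref{thm:main},
with $\eta>0$ (the case $\eta=0$ is trivial). Constants $C$ depend only on $n$ and
$C_0$, and $\eta_0$ is taken small in terms of them. For each $r\in[2,R/2]$ we fix
$\omega_r\in\Sph^{n-1}$ with
\[
|\omega_r\cdot x|\le\eta r\qquad\text{on}\quad\Sigma\cap A_r.
\]
We denote by $\nu$ a local unit normal to $\Sigma$, and by
$e^\top:=e-(e\cdot\nu)\nu$ the tangential part of a vector $e$. Bilinear forms are
measured in the operator norm.

\subsection{Preliminaries}
The graph of $f$ is minimal if and only if $L_ff=0$, where
\[
L_fu:=\Delta u-\frac{D^2u(\nabla f,\nabla f)}{1+|\nabla f|^2}.
\]
We use two textbook facts.
\begin{itemize}
\item \emph{Interior Schauder estimate} \cite[Theorem 6.2]{GT01}. Let $f$ and $u$ be
smooth in $\Omega\subset\R^{n-1}$, with $|\nabla f|+|D^2f|\le K$ and $L_fu=0$. Then,
for $\Omega'\Subset\Omega$,
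\begin{equation}\label{eq:schauder}
\|u\|_{C^{2,1/2}(\overline{\Omega'})}\le C(n,K,\Omega,\Omega')\sup_\Omega|u|.
\end{equation}
\item \emph{Dirichlet problem with small data}.\footnote{This is the inverse function
theorem for the smooth map $g\mapsto(L_gg,\,g|_{\partial B_1'})$ from
$C^{2,1/2}(\overline{B_1'})$ to
$C^{0,1/2}(\overline{B_1'})\times C^{2,1/2}(\partial B_1')$. Its differential at $0$
is $g\mapsto(\Delta g,\,g|_{\partial B_1'})$, which is an isomorphism by
\cite[Theorem 6.14]{GT01}.} If $\|f\|_{C^{2,1/2}(\partial B_1')}$ is smaller than a
dimensional constant, there is $g$ with
\begin{equation}\label{eq:dirichlet}
\begin{gathered}
L_gg=0\ \text{ in }B_1',\qquad g=f\ \text{ on }\partial B_1',\\
\|g\|_{C^{2,1/2}(\overline{B_1'})}\le C(n)\|f\|_{C^{2,1/2}(\partial B_1')}.
\end{gathered}
\end{equation}
\end{itemize}

We first record that height controls tilt and curvature at a given scale:

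\begin{lemma}\label{lem:local}
At each $p\in\Sigma$ with $r:=|p|\in[2,R/2]$ we have
\[
|\omega_r^\top|+\frac{|p\cdot\nu|}{r}\le C\eta
\qquad\text{and}\qquad
|\II|\le C\,\frac{H(\Sigma,r)}{r^2}\le \frac{C\eta}{r}.
\]
In particular, $\big|\nabla_\Sigma|x|\big|\ge\frac12$ at $p$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and let $\nu=\nu(p)$. By the curvature bound, $\Sigma\cap A_1$
contains a graph
\[
\{p+y+u(y)\nu\ :\ y\in T_p\Sigma,\ |y|<c\},
\qquad c:=\min\{\tfrac14,\tfrac1{6C_0}\},
\]
with $u(0)=0$, $\nabla u(0)=0$, $|\nabla u|\le1$ and $|D^2u|\le3C_0$.\footnote{This is
the usual continuation argument. As long as $|y|<c$ and $|\nabla u|\le1$, the graph
stays in a compact subset of $A_1$ and
$|D^2u|\le(1+|\nabla u|^2)^{3/2}|\II|\le3C_0$. Thus in fact
$|\nabla u|\le3C_0|y|\le\frac12$, and since $\Sigma$ is relatively closed the graph
continues up to $|y|=c$.}

Let $(e,b)$ be any pair with $h:=H_b(\Sigma,e,1)\le\eta$. The function
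$y\mapsto e\cdot(p+y+u(y)\nu)-b$ is bounded by $h$. It is annihilated by $L_u$, being
an affine function plus a multiple of $u$. By \eqref{eq:schauder}, evaluated at $y=0$,
\[
|e^\top|+|e\cdot\nu|\,|\II|\le Ch\qquad\text{at }p.
\]
In particular $|e\cdot\nu|\ge\frac12$, and taking the infimum over $(e,b)$ gives the
bound for $\II$. The choice $(e,b)=(\omega_r,0)$ gives the other bound, because
$(e\cdot\nu)(p\cdot\nu)=e\cdot p-e^\top\cdot p$. Finally,
$\big|\nabla_\Sigma|x|\big|^2=1-(p\cdot\nu)^2$ at $p$.
\end{proof}

Across many scales, a crude bound on the tilt will be enough:

\begin{lemma}\label{lem:tilt}
If $x\in\Sigma$ and both $|x|$ and $\rho$ lie in $[2,R/2]$, then
\[
|\omega_\rho^\top(x)|+\frac{|\omega_\rho\cdot x|}{|x|}
\le C\eta\left(1+\Big|\log\frac{|x|}{\rho}\Big|\right).
\]
\end{lemma}

\begin{proof}
The set $\Sigma\cap\{2\le|x|\le R/2\}$ is compact. By Lemma~\ref{lem:local}, the flow
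of $\nabla_\Sigma|x|/\big|\nabla_\Sigma|x|\big|^2$ thus gives a curve
$\gamma:[2,R/2]\to\Sigma$ through $x$, with $|\gamma(t)|=t$ and $|\gamma'|\le2$.
Differentiating $\omega_\rho^\top$ along $\gamma$, we get
\begin{equation}\label{eq:tilt}
|\omega_\rho^\top(x)|\le|\omega_\rho^\top(\gamma(\rho))|
+4\left|\int_\rho^{|x|}|\II(\gamma(t))|\,dt\right|.
\end{equation}
Moreover, $|\omega_\rho\cdot x|\le|\omega_\rho^\top(x)|\,|x|+|x\cdot\nu|$. We conclude
by Lemma~\ref{lem:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The theorem will be read off from the following ``filling lemma'':

\begin{lemma}\label{lem:fill}
Let $\rho\in[8,R/8]$, and rotate so that $\omega_\rho=e_n$. There is
$g\in C^2(\overline{B_\rho'})$ with $|\nabla g|+\rho|D^2g|\le C\eta$ and
\[
|x_n-g(x')|\le C\eta\,|x|^{3-n}\log^2\rho
\qquad\text{on}\quad\Sigma\cap\{2\le|x|\le\rho\}.
\]
\end{lemma}

\begin{proof}
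We construct $g$, and then compare $x_n-g(x')$ with a barrier.

\smallskip
\noindent{\bf Step 1.} Filling the hole.

By Lemma~\ref{lem:tilt}, we have $|x_n|\le C\eta\rho\le\rho/4$ on the compact set
$S:=\Sigma\cap\{2\le|x|\le4\rho\}$. Let $G$ be the part of $S$ lying over
$U:=B_{3\rho}'\setminus\overline{B_{\rho/3}'}$. On $G$ we have $2<\rho/3<|x|<4\rho$,
so $G$ is open in $\Sigma$, and $|e_n^\top|\le C\eta$ there by Lemma~\ref{lem:tilt}.
The projection $G\to U$ is therefore a proper local diffeomorphism, hence a finite
covering. Ordering each fiber by height splits $G$ into disjoint smooth graphs over
$U$. These graphs cover the connected set $\Sigma\cap A_\rho$ and each of them meets
it, so there is at most one. Let $f:U\to\R$ be the function that defines it (put $f=0$
if $G$ is empty).

The bounds on $x_n$, $e_n^\top$ and $\II$ give
$|f|/\rho+|\nabla f|+\rho|D^2f|\le C\eta$. We apply \eqref{eq:schauder} and then
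\eqref{eq:dirichlet} to $f(\rho\,\cdot)/\rho$, and scale back. This gives $g$ with
\[
L_gg=0\ \text{ in }B_\rho',\qquad g=f\ \text{ on }\partial B_\rho',\qquad
|\nabla g|+\rho|D^2g|\le C\eta.
\]
From now on we work on the compact set $M:=S\cap\{|x'|\le\rho\}\subset B_{2\rho}$.
The function
\[
v(x):=x_n-g(x')
\]
vanishes on $M\cap\{|x'|=\rho\}$.

\smallskip
\noindent{\bf Step 2.} Two differential inequalities.

Let $N:=\nabla v/|\nabla v|$. The equation $L_gg=0$ says that $\Delta v=D^2v(N,N)$.
Since $\Sigma$ is minimal,
\[
\Delta_\Sigma v=\Delta v-D^2v(\nu,\nu)=D^2v(N-\nu,N+\nu).
\]
Now $|N-\nu|\,|N+\nu|=2|N^\top|\le2|\nabla_\Sigma v|$, because $|\nabla v|\ge1$.
Hence, for $\eta_0$ small,
\begin{equation}\label{eq:v}
|\Delta_\Sigma v|\le2|D^2g|\,|\nabla_\Sigma v|\le\frac1{4\rho}|\nabla_\Sigma v|
\qquad\text{on }M.
\end{equation}

Our barrier, which is positive on $M$, is
\[
\Phi(x):=\phi(|x|),\qquad\text{where}\quad
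\phi(t):=\int_t^{2\rho}s^{2-n}\exp(s/\rho)\,ds.
\]
Write $t=|x|$ and $\theta=|\nabla_\Sigma t|\in[\frac12,1]$. By minimality,
$\Delta_\Sigma t=(n-1-\theta^2)/t$. Since $\phi'<0$ and
$\phi''=\big(\frac1\rho-\frac{n-2}{t}\big)\phi'$, we obtain
\begin{equation}\label{eq:Phi}
\Delta_\Sigma\Phi
=\phi'(t)\left[\frac{\theta^2}{\rho}+\frac{(n-1)(1-\theta^2)}{t}\right]
\le-\frac1{2\rho}|\nabla_\Sigma\Phi|<0\qquad\text{on }M.
\end{equation}

\smallskip
\noindent{\bf Step 3.} Maximum principle.

On $\Sigma\cap\partial B_2$ we have $|\nabla_\Sigma\Phi|\ge2^{1-n}$ and, by
Lemma~\ref{lem:tilt},
\[
|\nabla_\Sigma v|\le|e_n^\top|+|\nabla g|\le C\eta\log\rho.
\]
We can thus choose $\Lambda=C\eta\log\rho>0$ so that
\begin{equation}\label{eq:neumann}
|\nabla_\Sigma v|<\Lambda|\nabla_\Sigma\Phi|
\qquad\text{on}\quad\Sigma\cap\partial B_2.
\end{equation}
Fix a sign, and consider a maximum point of $w:=\pm v-\Lambda\Phi$ on $M$ (if $M$ is
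empty there is nothing to prove).
\begin{itemize}
\item The point does not lie on $\partial B_2$. Indeed, there $\nabla_\Sigma|x|$
points into $M$, and by \eqref{eq:neumann} the derivative of $w$ in this direction is
positive.
\item The point does not lie in $\{|x|>2,\ |x'|<\rho\}$. Otherwise $\nabla_\Sigma w=0$
and $\Delta_\Sigma w\le0$ at that point. The first condition gives
$|\nabla_\Sigma v|=\Lambda|\nabla_\Sigma\Phi|$, and then \eqref{eq:v} and
\eqref{eq:Phi} give
$\Delta_\Sigma w\ge\frac{\Lambda}{4\rho}|\nabla_\Sigma\Phi|>0$.
\end{itemize}
So the point lies on $\{|x'|=\rho\}$, where $v=0$ and $w\le0$. Therefore
\begin{equation}\label{eq:comparison}
|v|\le\Lambda\,\phi(|x|)\qquad\text{on }M.
\end{equation}
This proves the lemma, since for $2\le t\le2\rho$,
\[
\phi(t)\le Ct^{3-n}\int_2^{2\rho}\frac{ds}{s}=Ct^{3-n}\log\rho.\qedhere
\]
\end{proof}

It only remains to choose $\rho$:

\begin{proof}[Proof of Theorem~\ref{thm:main}]
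If $r\le4$ or $r\ge R/16$, then \eqref{eq:main} follows from $H(\Sigma,r)\le\eta r$.
Otherwise, we apply Lemma~\ref{lem:fill} with
\[
\rho:=\min\{R/8,\ r^{n-1}\}\ge2r>8.
\]
Together with Taylor's formula for $g$ at the origin, it gives
\[
|x_n-g(0)-\nabla g(0)\cdot x'|\le C\eta\left[r^{3-n}\log^2\rho+r^2/\rho\right]
\qquad\text{on}\quad\Sigma\cap A_r.
\]
The vector $(-\nabla g(0),1)$ has length at least one, so the right-hand side bounds
$H(\Sigma,r)$. Since $\log\rho\le(n-1)\log r$ and $r^2/\rho\le8r^2/R+r^{3-n}$, we
obtain \eqref{eq:main}.
\end{proof}

\section{The endpoint exponent}

Theorem~\ref{thm:main} improves the tilt bound that was used to prove it. Feeding this
back removes the logarithms for $n\ge4$, and leaves exactly the rates of the harmonic
functions $|x'|^{3-n}$ and $x_1x_2/R$.

\begin{corollary}\label{cor:endpoint}
Under the hypotheses of Theorem~\ref{thm:main}, if $n\ge4$ then
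\[
H(\Sigma,r)\le C(n,C_0)\,\eta r\left[r^{2-n}+r/R\right]
\qquad\text{for}\quad r\in(2,R/2).
\]
If $n=3$, the same holds with $r^{-1}\log r$ in place of $r^{2-n}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:local} and \eqref{eq:main}, we have
$|\II|\le C\eta\,[\,t^{1-n}\log^2t+1/R\,]$ on $\Sigma\cap\partial B_t$, for
$t\in(2,R/2)$. The integral of this bound over $(2,R/2)$ is at most $C\eta$, so
\eqref{eq:tilt} gives $|\omega_\rho^\top|\le C\eta$ on $\Sigma\cap\partial B_2$. Hence
\eqref{eq:neumann}, and with it \eqref{eq:comparison}, holds with $\Lambda=C\eta$.
Moreover, $\phi(t)\le Ct^{3-n}$ if $n\ge4$, and $\phi(t)\le C\log\rho$ if $n=3$. We
conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
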